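# Families of symmetric local pure states: complete classification and homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazhar and Shapiro proved that the Majorana number classifies parity-invariant, σ-local pure states of a fermion chain up to symmetric local automorphism paths. We classify families of such states over an arbitrary parameter space. There is exactly one further invariant, a double cover measuring pumped parity, and the state space is homotopy equivalent to two copies of $\mathbb{RP}^\infty$. We prove the corresponding theorem for every finite symmetry group, including antiunitary symmetries. The main tool is a parametrized, equivariant Kishimoto–Ozawa–Sakai theorem. We also show that the pure state space of every unital, separable, simple, infinite-dimensional C\*-algebra is contractible.

## 1. Introduction

### 1.1 Previous results

Let $A$ be the CAR algebra with $2N$ Majorana operators at each site of $\mathbb Z$. Let $\theta$ be fermion parity and $\sigma$ the parity of the left half-chain. Write $\operatorname{Ad}u=u\cdot u^*$.

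Let $\mathcal P_D$ be the set of pure $\theta$-invariant states $\omega$ such that $\omega\circ\sigma=\omega(u^*\cdot u)$ for some unitary $u\in A$. The Majorana number is $\mathcal N_\sigma(\omega)=\omega(u^*\theta(u))=\pm1$.

A *symmetric local automorphism path* is a point-norm continuous path of automorphisms $\alpha_t$ commuting with $\theta$, with $\alpha_0=\mathrm{id}$ and $\alpha_t\sigma\alpha_t^{-1}\sigma^{-1}=\operatorname{Ad}v_t$. Here $v_t$ is a norm-continuous path of even unitaries with $v_0=1$.

The main theorem of Mazhar and Shapiro [MS, §4.3] says that two states in $\mathcal P_D$ are joined by such a path if and only if their Majorana numbers agree. They also define a class DIII index [MS, §A.2], without proving it complete. The closest related results are the following.

- Kishimoto, Ozawa and Sakai [KOS], extending work of Powers and of Futamura, Kataoka and Kishimoto, proved that any two pure states of a separable simple C\*-algebra are related by an asymptotically inner automorphism. Equivariant versions appear in [O] and [MS, §4.1]. All of these concern a single pair of states.
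- Spiegel and Pflaum [SP] proved that the pure state space of a nonelementary separable simple C\*-algebra *of real rank zero* is *weakly* contractible. No symmetry or locality is imposed there.
- Ogata [O] classified symmetric split states of spin chains. Bachmann, De Roeck, Fraas and Jappens [BDFJ] classified loops of symmetric invertible states of spin chains. Parity pumps of fermionic matrix product states are studied in [OSS]. These works use other state spaces and equivalence relations, and our results do not subsume them.

### 1.2 The new result for class D

Call a family $(\omega_x)_{x\in X}$ in $\mathcal P_D$ *admissible* if it is weak\* continuous and the unitary $u$ can locally be chosen norm continuous in $x$. For paths, this notion is suggested in [MS, §4]. Weak\* continuity alone does not preserve the index [MS, §3.6].

**Theorem A.** There is a metrizable topology on $\mathcal P_D$ in which the continuous families, over any topological space $X$, are exactly the admissible ones. Moreover:

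1. $\mathcal P_D$ is homotopy equivalent to $\mathbb{RP}^\infty\sqcup\mathbb{RP}^\infty$.
2. The two self-adjoint unitaries implementing $\sigma$ in the GNS representation of $\omega_x$ form a double cover of $X$. Two admissible families are joined by a continuous family of symmetric local automorphism paths if and only if their Majorana numbers agree pointwise and their double covers are isomorphic.
3. Every admissible family over $X\times[0,1]$ has the form $\omega_{x,t}=\omega_{x,0}\circ\alpha_{x,t}$ for a continuous family of symmetric local automorphism paths.

The theorem of [MS] is part 2 with $X$ a point. Part 3 is new even for a point: it implements a prescribed path at all times.

### 1.3 General symmetries

A *system* consists of:

- a unital, separable, simple, infinite-dimensional C\*-algebra $A$;
- an action $\gamma$ of a finite group $\Gamma$ by linear or antilinear \*-automorphisms, such that $\gamma_g$ is outer for every $g\ne1$ in the subgroup $\Gamma_0$ acting linearly;
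- a subgroup $G\le\Gamma$ with $G\Gamma_0=\Gamma$.

It is a *lattice system* if $A=\overline{\bigcup A_n}$ for an increasing sequence of unital, $\Gamma$-invariant full matrix subalgebras. Class D is the case $G=\langle\theta\rangle$, $\Gamma=\langle\theta,\sigma\rangle$.

For $z\in\mathbb C$, put ${}^gz=z$ if $g\in\Gamma_0$ and ${}^gz=\bar z$ otherwise. For a state $\omega$, put $(g\omega)(a)={}^g\omega(\gamma_g^{-1}a)$. Let $\mathcal P$ be the set of pure $G$-invariant states for which there are unitaries $u_g\in A$ with
$$g\omega=\omega(u_g^*\cdot u_g)\qquad(g\in\Gamma).$$
A family in $\mathcal P$ is *admissible* if it is weak\* continuous and the $u_g$ can locally be chosen norm continuous.

Let $\mathcal L$ be the group of pairs $(\alpha,v)$, with $\alpha\in\operatorname{Aut}A$ and $v:\Gamma\to U(A)$, such that
$$\alpha\gamma_g\alpha^{-1}=\operatorname{Ad}v_g\circ\gamma_g,\qquad v_{gh}=v_g\gamma_g(v_h),\qquad v|_G=1.$$
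It carries the point-norm topology in $\alpha$ and the norm topology in $v$. A *family of symmetric local paths* is a continuous map $X\times[0,1]\to\mathcal L$ equal to the identity at $t=0$. It *joins* $\omega_x$ to $\omega_x\circ\alpha_{x,1}$. Section 7 checks that this agrees with §1.1 in class D.

Let $C^n$ be the group of functions $\Gamma^n\to\mathbb T$ equal to $1$ on $G^n$, with the group cohomology differential $\partial$ for the action $z\mapsto{}^gz$. Its cohomology is $H^n(\Gamma,G;\mathbb T)$. Put
$$I=H^2(\Gamma,G;\mathbb T),\qquad Z=H^1(\Gamma,G;\mathbb T)=\ker(\partial:C^1\to C^2).$$
Both groups are finite. Indeed, $Z$ embeds in $\operatorname{Hom}(\Gamma_0,\mathbb T)$, and $H^1(G,\mathbb T)\to I\to H^2(\Gamma,\mathbb T)$ is exact with finite outer terms.

For $\omega\in\mathcal P$ with GNS vector $\Omega$, take $u_g=1$ for $g\in G$. The formula $U_ga\Omega=\gamma_g(a)u_g\Omega$ defines a unitary or antiunitary implementing $\gamma_g$. By irreducibility,
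$$U_gU_h=c(g,h)U_{gh},\qquad c(g,h)=\omega\big(u_{gh}^*\gamma_g(u_h)u_g\big).\tag{1}$$
Each vector $u_g\Omega$ is unique up to a phase, so $\operatorname{ind}\omega=[c]\in I$ is well defined.

**Theorem B.** For a lattice system there is a metrizable topology on $\mathcal P$ in which the continuous families are exactly the admissible ones. Let $X$ be any topological space.

1. The index is locally constant and onto $I$. Each of its fibres has a principal $Z$-cover with contractible total space. Hence
$$\mathcal P\simeq H^2(\Gamma,G;\mathbb T)\times K\big(H^1(\Gamma,G;\mathbb T),1\big).$$
2. Two admissible families over $X$ are joined by a family of symmetric local paths if and only if their indices agree and their pulled-back $Z$-covers are isomorphic. For paracompact Hausdorff $X$, the classes correspond bijectively to $\check H^0(X;I)\times\check H^1(X;Z)$.
3. Every admissible family over $X\times[0,1]$ has the form $\omega_{x,t}=\omega_{x,0}\circ\alpha_{x,t}$ for a family of symmetric local paths.

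**Theorem C.** The following hold for every system.

1. Two states in $\mathcal P$ are joined by a symmetric local path if and only if their indices agree.
2. The space of $\Gamma$-invariant pure states, if nonempty, is contractible in the weak\* topology. In particular, the pure state space of $A$ is contractible.
3. Let $\omega,\omega'$ be weak\* continuous families of $\Gamma$-invariant pure states over a finite-dimensional compact metrizable space $X$. Then $\omega'_x=\omega_x\circ\alpha_{x,1}$ for a continuous family of automorphisms $\alpha_{x,t}$ commuting with $\Gamma$, with $\alpha_{x,0}=\mathrm{id}$. For lattice systems, $X$ may be arbitrary.

For unital algebras, part 2 removes the real rank zero hypothesis of [SP] and strengthens weak contractibility to contractibility.

### 1.4 Tools

Inner products are linear in the second variable. We use three known facts repeatedly.

**(K) Kadison transitivity** [Pe, Thm. 2.7.5]. Let $A$ act irreducibly on $H$. On a given finite-dimensional subspace, any $S\in B(H)$ agrees with some $a\in A$. If $S$ is unitary, $a$ can be chosen unitary. If $S$ is self-adjoint, $a$ can be chosen self-adjoint with $\|a\|\le2\|S\|$.

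**(H) The row property** [KOS, Property 1.3 and §4], based on work of Haagerup. Let $A$ act irreducibly on $H$. Given finitely many vectors, a finite set $F_0\subset A$ and $\varepsilon>0$, there are $y_1,\dots,y_n\in A$ such that $\sum y_jy_j^*\le1$, this sum fixes the given vectors, and
$$\Big\|\Big[a,\sum_jy_jby_j^*\Big]\Big\|\le\varepsilon\|b\|\qquad(a\in F_0,\ b\in A).$$

**(P) Convex patching.** Let $X$ be metrizable and let $K_x$, $x\in X$, be nonempty convex subsets of a normed space. If $\{x:k\in K_x\}$ is open for each $k$, a partition of unity gives a continuous selection $k(x)\in K_x$.

Section 4 adapts the rotation and intertwining scheme of [KOS]. Selection arguments for families of pure states were used in [SP]. The main new ingredient is Section 3.

## 2. Lifting states to a crossed product

Fix a cocycle $c\in C^2$. Let $R$ be the real \*-algebra of sums $\sum_ga_gU_g$, $a_g\in A$, with
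$$U_ga=\gamma_g(a)U_g,\qquad U_gU_h=c(g,h)U_{gh},\qquad U_g^*=U_g^{-1}.$$
The regular representation makes $R$ a real C\*-algebra, with $\max\|a_g\|\le\|\sum a_gU_g\|\le\sum\|a_g\|$. For a lattice system, $R_n$ denotes the finite-dimensional subalgebra with coefficients in $A_n$.

A unital \*-representation of $R$ on a real Hilbert space has a complex structure given by $i\in A$. Call it a *sector* if $A$ acts irreducibly. For vectors in a sector, put $[\xi,\eta](r)=\langle\xi,r\eta\rangle$. Define
$$E=E_c=\{[\Omega,\Omega]:\ \Omega\text{ is a }G\text{-fixed unit vector in a sector}\}.$$

Fix a dense sequence $(b_j)_{j\ge1}$ in the unit ball of $A$, with $b_1=1$. For bounded real-linear maps $\phi:R\to\mathbb C$, put
$$|\phi|=\sum_j2^{-j}\max_g|\phi(b_jU_g)|.$$
This norm metrizes pointwise convergence on bounded sets and makes $E$ a separable metric space. Also $|[\xi,\eta]|\le\|\xi\|\|\eta\|$. We measure cross terms by
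$$\operatorname{cr}(\xi,\eta)=|[\xi,\eta]|+|[\eta,\xi]|.$$
Truncating the series gives the following observation.

**(O)** For vectors of bounded norm, $\operatorname{cr}(\xi,\eta)$ is below a prescribed tolerance as soon as $|\langle r\xi,\eta\rangle|$ is small enough for finitely many fixed contractions $r$, namely the first few $b_jU_g$ and their adjoints.

By (1) and (K), restriction to $A$ maps $E$ onto the states of index $[c]$. The group $Z$ acts isometrically on $E$ by $(z\phi)(aU_g)=z(g)\phi(aU_g)$. The action is free, since for each $g$ some $\phi(aU_g)$ is nonzero. Implementers in an irreducible representation are unique up to phases, so the orbits are exactly the fibres of restriction. Thus, as sets,
$$E_c/Z=\{\omega\in\mathcal P:\operatorname{ind}\omega=[c]\}.\tag{2}$$

A pair $(\alpha,v)\in\mathcal L$ acts on $R$ by $\beta(aU_g)=\alpha(a)v_gU_g$. This identifies $\mathcal L$ with the group of \*-automorphisms of $R$ that preserve each $AU_g$, fix $i$, and fix $U_h$ for $h\in G$. That is a closed subgroup of the topological group $\operatorname{Aut}R$, and it contains $\operatorname{Ad}u$ for $u\in U(A^G)$. The right action $\phi\mapsto\phi\circ\beta$ on $E$ is continuous, commutes with $Z$, and covers $\omega\mapsto\omega\circ\alpha$.

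**Lemma 2.1.** The ring $R$ is simple. Every nonzero element has infinite rank in every sector.

*Proof.* We use the classical minimal support argument. In a nonzero ideal, choose $r=\sum a_gU_g\ne0$ with as few nonzero coefficients as possible. Multiplying by some $U_g$ and using simplicity of $A$, we may assume $a_1=1$.

For $a\in A$, the element $ar-ra$ has fewer nonzero coefficients, so it vanishes. Thus $aa_g=a_g\gamma_g(a)$. For antilinear $g$, taking $a=i$ gives $a_g=0$. For linear $g\ne1$, both $a_g^*a_g$ and $a_ga_g^*$ are central, hence scalar, so outerness forces $a_g=0$. Therefore $r=1$.

The elements of finite rank in a sector form an ideal not containing $1$, so that ideal is zero. ∎

The next lemma is a form of excision [AAP].

**Lemma 2.2.** For $\rho\in E$ and $\varepsilon>0$ there is $0\ne f\in R$ such that, in every sector $H$, every unit vector $\eta\in fH$ satisfies $|[\eta,\eta]-\rho|<\varepsilon$. For a lattice system, $f$ can be a projection in some $R_n$.

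*Proof.* Write $\rho=[\Omega,\Omega]$ and let $r\in R$. By (K), choose $a\in A$ with $a\Omega=r\Omega-\rho(r)\Omega$. This vector is orthogonal to $\Omega$, so there is $s=s^*\in A$ with $s\Omega=0$ and $sa\Omega=a\Omega$.

Put $b=sa$ and $l=r-\rho(r)1-b$. Then $l\Omega=b^*\Omega=0$, and for every unit vector $\eta$ in any sector,
$$|[\eta,\eta](r)-\rho(r)|\le\|l\eta\|+\|b^*\eta\|.$$
Do this for finitely many $r=b_jU_g$, and let $\ell$ be the sum of the resulting elements $l^*l+bb^*$. Then $\ell\Omega=0$. With enough $r$ and a small $t>0$, the inequality $\operatorname{Re}\langle\eta,\ell\eta\rangle\le2t$ implies the required estimate.

Take $f=(t-\ell)_+$, which is nonzero on $\Omega$. For a lattice system, choose a positive $\ell'\in R_n$ with $\|\ell-\ell'\|<t$ and take $f=\chi_{[0,t]}(\ell')$. It is nonzero because $\operatorname{Re}\langle\Omega,\ell'\Omega\rangle<t$. ∎

For representations of $R_m$, all ranks, traces and dimensions are taken over $\mathbb R$.

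**Lemma 2.3.** In a lattice system, let $0\ne f\in R_n$. There is $\mu>0$ such that $\operatorname{rk}_Wf\ge\mu\dim W$ for all large $m$ and all finite-dimensional representations $W$ of $R_m$.

*Proof.* By simplicity, $1=\sum_{j=1}^sr_jfr_j'$. Approximating $r_j,r'_j$ in $R_m$ gives an invertible element of $R_m$ of the same form. Take $\mu=1/s$. ∎

## 3. Choosing vectors continuously

Let $\phi:X\to E$ be continuous, and write $\phi_x=[\Omega_x,\Omega_x]$ with $\Omega_x$ in a sector $H_x$. A *section* is a family $\xi(x)=r(x)\Omega_x$ with $r:X\to R$ norm continuous. For sections $\xi,\eta$, the map $x\mapsto[\xi(x),\eta(x)]$ is continuous, because
$$\langle aU_g\Omega_x,r\Omega_x\rangle={}^g\phi_x(U_g^*a^*r).$$

We need nowhere vanishing sections with prescribed range. This is not automatic: over an infinite-dimensional base, a continuous field of infinite-dimensional Hilbert spaces can have no nowhere vanishing section [DD]. The next two lemmas overcome this using purity and a single generic element of $R$.

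**Lemma 3.1.** In a lattice system, let $Q_n$ be the set of pairs $(p,q)$ of projections in $R_n$ with $\operatorname{rk}_Wp<\operatorname{rk}_Wq$ for every irreducible representation $W$ of $R_n$. There is $T\in R$ such that, for all $n$ and all $(p,q)\in Q_n$, the operator $qT$ is injective on $pH$ in every sector $H$.

*Proof.* The set $Q_n$ is a finite union of orbits of the compact Lie group $U(R_n)^2$. So it is a finite union of compact manifolds, of dimension at most $d_n$, say. Let
$$O_n=\{T\in R:\ pT^*qTp+1-p\text{ is invertible for all }(p,q)\in Q_n\}.$$
By compactness, $O_n$ is open. We show that it is dense.

An irreducible representation $W$ of $R_m$ has $\dim W\ge\sqrt{\dim A_m}$. It splits into at least $\dim W/\dim R_n$ irreducible representations of $R_n$. Hence, for all large $m$,
$$\operatorname{rk}_Wq-\operatorname{rk}_Wp>d_n\qquad((p,q)\in Q_n).$$

Consider the quadruples $(p,q,\xi,T)$ with $(p,q)\in Q_n$, $\xi\in pW$ a unit vector, $T\in R_m$ and $qT\xi=0$. Since $R_m\xi=W$, the last equation defines a linear subspace of codimension $\operatorname{rk}_Wq$ in $R_m$. The quadruples therefore form a finite union of manifolds, each of dimension at most
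$$d_n+\operatorname{rk}_Wp+\dim R_m-\operatorname{rk}_Wq<\dim R_m.$$
Their projection to $R_m$ has measure zero.

There are finitely many $W$ up to equivalence, so almost every $T\in R_m$ lies in $O_n$. Thus $O_n$ is dense. By Baire's theorem there is $T\in\bigcap_nO_n$, and it has the stated property. ∎

**Lemma 3.2.** In a lattice system, let $X$ be metrizable and $f\in R_n$ a nonzero projection. Let $\zeta_1,\dots,\zeta_l$ be sections of norm at most $1$, and let $0<\varepsilon<1/2$. There is a section $\eta$ with $\|\eta\|=1$, $f\eta=\eta$ and $|\langle\zeta_j,\eta\rangle|\le2\varepsilon$ everywhere.

*Proof.* Take $\mu$ from Lemma 2.3 and choose $\nu>0$ with $(2+\varepsilon^{-2})\nu<\mu$. Put $\zeta_0=\Omega$, and let $\operatorname{tr}$ be the tracial state of $A$. Consider the following conditions on $e\in\bigcup_mA_m$:
$$0\le e\le1,\qquad\operatorname{tr}e<\nu,\qquad\|(1-e)\zeta_j(x)\|<\varepsilon\quad(0\le j\le l).\tag{3}$$

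They can be met at each $x$. Take a nonzero projection $e_0\in\bigcup A_m$ of trace less than $\nu$. It has infinite rank on $H_x$, so by (K) some unitary $u\in A$ carries all the $\zeta_j(x)$ into $e_0H_x$. Approximate $u$ by a unitary $w\in\bigcup A_m$ and take $e=w^*e_0w$.

The conditions are convex in $e$ and open in $x$. By (P) they have a continuous solution $e(x)$. With $T$ from Lemma 3.1, define the section
$$\eta'=f(\varepsilon^2-fef)_+\;T\;(e-\tfrac12)_+\,\Omega .$$

Fix $x$. Let $p$ be the support projection of $(e-\frac12)_+$, and $q$ that of $f(\varepsilon^2-fef)_+$. Thus $q=f-\chi_{[\varepsilon^2,1]}(fef)$. Both lie in $R_m$ for large $m$. In an irreducible representation $W$ of $R_m$ we have $\operatorname{Tr}_W(fef)\le\operatorname{Tr}_We<\nu\dim W$. Hence
$$\operatorname{rk}_Wp\le2\nu\dim W<(\mu-\varepsilon^{-2}\nu)\dim W\le\operatorname{rk}_Wq,$$
so $(p,q)\in Q_m$.

By (3), $\langle\Omega,e\Omega\rangle>1/2$, so $(e-\frac12)_+\Omega$ is a nonzero vector of $pH_x$. Lemma 3.1 now gives $\eta'(x)\ne0$.

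Put $\eta=\eta'/\|\eta'\|$. Since $q\eta=\eta$, we have $f\eta=\eta$ and $\|e\eta\|^2\le\operatorname{Re}\langle\eta,fef\eta\rangle\le\varepsilon^2$. Finally,
$$|\langle\zeta_j,\eta\rangle|\le\|(1-e)\zeta_j\|+\|e\eta\|\le2\varepsilon.\qquad∎$$

The next result is a continuous version of Glimm's lemma.

**Proposition 3.3.** Let $X$ be separable and metrizable, and let $\phi,\psi:X\to E$ and $\delta:X\to(0,\infty)$ be continuous. Assume one of the following:

- (a) the system is a lattice system;
- (b) $\phi$ is constant;
- (c) $X$ is compact and finite-dimensional.

Then $\phi$ has a $G$-fixed unit section $\eta\perp\Omega$ with
$$|[\eta,\eta]-\psi|<\delta,\qquad\operatorname{cr}(\Omega,\eta)<\delta.\tag{4}$$

*Proof.* It suffices to find, for every $\delta$, some section satisfying (4). Indeed, since $b_1=1$, (4) gives
$$|\langle\eta,U_h\eta\rangle-1|<2\delta\quad(h\in G),\qquad|\langle\Omega,\eta\rangle|<2\delta.$$
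Average $\eta$ over $G$, subtract its component along $\Omega$, and normalize. For small $\delta$ the result is a $G$-fixed unit section orthogonal to $\Omega$. It lies within $O(\sqrt\delta)$ of $\eta$, with an absolute constant. So we need only start from a smaller $\delta$.

*Cases (a) and (b).* Choose a countable open cover $(V_k)_{k\ge1}$, points $\rho_k\in E$ and numbers $\varepsilon_k$ such that
$$|\psi_x-\rho_k|<\varepsilon_k<\delta(x)/3\qquad(x\in V_k).$$
Let $f_k$ be given by Lemma 2.2 for $(\rho_k,\varepsilon_k)$. Starting with $\eta_0=\Omega$, choose successively unit sections $\eta_k$ over all of $X$, in the range of $f_k$, with
$$\sum_{0\le j<k}\operatorname{cr}(\eta_j,\eta_k)<2^{-k}\varepsilon_k.$$
In case (a) this is possible by Lemma 3.2 and (O). In case (b) we use constant vectors in one sector $H$. The real space $f_kH$ is infinite-dimensional, so it contains a unit vector orthogonal to any finite set. Every constant vector is a section by (K).

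Let $(\lambda_k)$ be a locally finite partition of unity subordinate to $(V_k)$, and put $\eta=\sum_{k\ge1}\sqrt{\lambda_k}\,\eta_k$. At each point,
$$|[\eta,\eta]-\psi|\le\sum_k2\lambda_k\varepsilon_k+\sum_{k:\lambda_k>0}2^{-k}\varepsilon_k<\delta.$$
The second sum also bounds $\operatorname{cr}(\Omega,\eta)$.

*Case (c).* Let $d=\dim X$ and choose $\varepsilon>0$ with $(d+1)^2\varepsilon<\min\delta$. Choose successively finite open covers $\mathcal U_0,\dots,\mathcal U_d$, and a section $\eta_U$ over $X$ for each $U\in\mathcal U_k$, such that on $U$
$$|[\eta_U,\eta_U]-\psi|<\varepsilon,\qquad\operatorname{cr}(\zeta,\eta_U)<\varepsilon.$$
Here $\zeta$ ranges over $\Omega$ and the finitely many sections belonging to earlier covers. At any one point, Lemmas 2.1 and 2.2 with (O) and (K) give such a vector $a\Omega_x$. The same $a$ works nearby, and $X$ is compact.

Ostrand's theorem [Os] says that an open cover of $X$ has a finite open refinement which is a union of $d+1$ families $\mathcal V_0,\dots,\mathcal V_d$, each consisting of disjoint sets. Apply it to a common refinement of the $\mathcal U_k$. For $V\in\mathcal V_k$, choose $U(V)\in\mathcal U_k$ containing $V$.

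With a subordinate partition of unity, put $\eta=\sum_V\sqrt{\lambda_V}\,\eta_{U(V)}$. At each point at most one term from each family is nonzero. So both quantities in (4) are at most $(d+1)^2\varepsilon$. ∎

**Corollary 3.4.** For every system, $E$ is empty or contractible.

*Proof.* Fix $[\Omega,\Omega]\in E$. Apply case (b) with $X=E\times(0,1]$, $\psi(\rho,t)=\rho$ and $\delta(\rho,t)=t$. The map $(\rho,t)\mapsto[\eta(\rho,t),\eta(\rho,t)]\in E$ extends continuously to $t=0$ as the identity of $E$. The $G$-fixed unit vectors $\cos s\,\eta(\rho,1)+\sin s\,\Omega$, for $0\le s\le\pi/2$, then deform its value at $t=1$ to a constant map. ∎

## 4. Continuous homogeneity

**Lemma 4.1.** Let $\rho\in E$, let $F\subset R$ be finite, and let $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose $\xi\perp\eta$ are $G$-fixed unit vectors in a sector and
$$|[\xi,\xi]-\rho|<\delta,\qquad|[\eta,\eta]-\rho|<\delta,\qquad\operatorname{cr}(\xi,\eta)<\delta.\tag{5}$$
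Then there is $k=-k^*\in A^G$ with
$$\|k\|\le8,\qquad k\xi=\eta,\qquad k\eta=-\xi,\qquad\|[k,r]\|<\varepsilon\quad(r\in F).$$
If $F$ is empty, (5) is not needed.

*Proof. Correcting an approximate solution.* Let $k_1\in A^G$ be skew-adjoint, and put $t=\|k_1\xi-\eta\|+\|k_1\eta+\xi\|$. Let $Q$ be the projection onto the complex span of $\xi,\eta$, and set
$$D=|\eta\rangle\langle\xi|-|\xi\rangle\langle\eta|-k_1.$$
The operator $D-(1-Q)D(1-Q)$ is skew-adjoint, has norm at most $2t$, and agrees with $D$ on $\xi,\eta$. By (K), some skew-adjoint $k_2\in A$ of norm at most $4t$ agrees with $D$ on $\xi,\eta$.

The vectors $\xi,\eta,D\xi,D\eta$ are $G$-fixed, so we may replace $k_2$ by its $G$-average. Then $k=k_1+k_2\in A^G$ satisfies $k\xi=\eta$ and $k\eta=-\xi$. Taking $k_1=0$ settles the case $F=\emptyset$.

*Constructing an approximate solution.* Let $F_0\subset A$ be a finite $\Gamma$-invariant set containing all coefficients of elements of $F$. Write $\rho=[\Omega,\Omega]$. Apply (H) to $F_0$, the vectors $U_g\Omega$ and the tolerance $\varepsilon/(4|\Gamma|)$. Put $y=\sum y_jy_j^*$.

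Below, $o(1)$ denotes a quantity tending to zero with $\delta$, uniformly over all sectors and all pairs satisfying (5). Put $\zeta_g^\pm=U_g\xi\pm iU_g\eta$. Since $\rho(U_g^*(1-y)U_g)=0$ and $0\le y\le1$,
$$y\zeta_g^\pm=\zeta_g^\pm+o(1).$$
Moreover,
$$\Delta:=\sum_{j,l,g,h}|\langle y_j^*\zeta_g^+,y_l^*\zeta_h^-\rangle|^2=o(1).$$
Indeed, with $r=U_g^*y_jy_l^*U_h$, each inner product equals ${}^g\big([\xi,\xi](r)-[\eta,\eta](r)\big)$ plus two cross terms.

Let $S=\sum_{j,g}|y_j^*\zeta_g^+\rangle\langle y_j^*\zeta_g^+|$ and $P=\chi_{(\sqrt\Delta,\infty)}(S)$. Then
$$\|(1-P)y_j^*\zeta_g^+\|^2\le\sqrt\Delta,\qquad\|Py_j^*\zeta_g^-\|^2\le\sqrt\Delta.$$
The first bound holds because $\|(1-P)S\|\le\sqrt\Delta$. The second holds because the expectation of $S$ in $y_j^*\zeta_g^-$ is at most $\Delta$.

By (K), choose $b=b^*\in A$ with $\|b\|\le2$ that agrees with $2P-1$ on all the vectors $y_j^*\zeta_g^\pm$. Put $k_0=-i\sum_jy_jby_j^*$. Then $k_0\zeta_g^\pm=\mp i\zeta_g^\pm+o(1)$, that is,
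$$k_0U_g\xi=U_g\eta+o(1),\qquad k_0U_g\eta=-U_g\xi+o(1).$$

The average $k_1=|\Gamma|^{-1}\sum_gU_g^*k_0U_g\in A^\Gamma$ is skew-adjoint, has norm at most $2$, and has $t=o(1)$. It commutes with every $U_g$, and $\|[k_1,a]\|\le\varepsilon/(2|\Gamma|)$ for $a\in F_0$. So $\|[k_1,r]\|\le\varepsilon/2$ for $r\in F$. For small $\delta$, the correction step finishes the proof. ∎

Call $X$ *allowed* if it is separable and metrizable and (a) or (c) of Proposition 3.3 holds.

**Lemma 4.2.** Let $X$ be allowed and $\phi:X\to E$ continuous. Let $F$ be a finite set of continuous maps $X\to R$, and let $\varepsilon>0$. There is a continuous $\delta:X\to(0,\infty)$ with the following property.

For all continuous $\psi:X\to E$ with $|\psi-\phi|<\delta$ and all continuous $\delta':X\to(0,\infty)$, there is a continuous skew-adjoint $k:X\to A^G$ such that, pointwise,
$$\|[k,r]\|<\varepsilon\quad(r\in F),\qquad|\phi\circ\operatorname{Ad}e^k-\psi|<\delta'.$$
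If $F$ is empty, no closeness of $\psi$ to $\phi$ is needed.

*Proof.* Apply Lemma 4.1 to $(\phi_{x_0},F(x_0),\varepsilon/4)$. By continuity and the bound $\|k\|\le8$, there are a neighbourhood $V$ of $x_0$ and a number $\delta_V>0$ that serves in Lemma 4.1 for $(\phi_x,F(x),\varepsilon/2)$ at every $x\in V$. With a subordinate partition of unity, put $\delta=\frac12\sum\lambda_V\delta_V$. Then $2\delta(x)$ serves at $x$.

Given $\psi$ and $\delta'$, take $\eta$ from Proposition 3.3 with tolerance $\min(\delta,\delta'/2)$. Consider the following conditions on a skew-adjoint $h\in A^G$:
$$\|[h,r(x)]\|<\varepsilon/2\quad(r\in F),\qquad\|h\Omega_x-\eta(x)\|+\|h\eta(x)+\Omega_x\|<\delta'(x)/8.$$
They can be met at each $x$ by Lemma 4.1. By (P) they have a continuous solution $h(x)$.

The derivative of $s\mapsto e^{-sh}(\cos s\,\Omega+\sin s\,\eta)$ has norm less than $\delta'/8$. Hence $\|e^{\pi h/2}\Omega-\eta\|<\delta'/4$. Put $k=-\pi h/2$. Then $\phi\circ\operatorname{Ad}e^k=[e^{-k}\Omega,e^{-k}\Omega]$ is within $\delta'/2$ of $[\eta,\eta]$, and hence within $\delta'$ of $\psi$. ∎

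**Theorem 4.3.** Let $\phi,\psi:X\to E$ be continuous. Suppose that $X$ is finite-dimensional, compact and metrizable, or that the system is a lattice system and $X$ is arbitrary. There is a continuous $\beta:X\times[0,1]\to\mathcal L$ with
$$\beta_{x,0}=\mathrm{id},\qquad\phi_x\circ\beta_{x,1}=\psi_x.$$
For $t<1$ it has the form $\operatorname{Ad}u_{x,t}$, with $u_{x,t}\in U(A^G)$ norm continuous.

*Proof.* In the lattice case it suffices to treat the two projections of $E\times E$ and pull back. So assume that $X$ is allowed.

Let $(r_j)_{j\ge1}$ be dense in $R$. We construct continuous maps $w_n:X\to U(A^G)$, starting with $w_0=w_1=1$. Once $w_n$ is defined, put
$$\phi^n=\begin{cases}\phi\circ\operatorname{Ad}w_n&n\text{ even},\\ \psi\circ\operatorname{Ad}w_n&n\text{ odd},\end{cases}\qquad F_n=\{r_j,\ w_n^*r_jw_n:1\le j\le n\}.$$
For $n\ge1$, let $\delta_n\le2^{-n}$ be given by Lemma 4.2 for $(\phi^n,F_n,2^{-n})$.

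Suppose $w_n$ and $w_{n+1}$ are defined and $|\phi^{n+1}-\phi^n|<\delta_n$. For $n=0$ no inequality is needed, since $F_0=\emptyset$. Lemma 4.2 gives a continuous skew-adjoint $k_n$ such that, with $w_{n+2}=w_ne^{k_n}$,
$$\|[k_n,r]\|<2^{-n}\quad(r\in F_n),\qquad|\phi^{n+2}-\phi^{n+1}|<\delta_{n+1}.$$
This continues the induction.

Concatenate the paths $w_ne^{tk_n}$, $0\le t\le1$, over even $n$ to get $w^{\rm ev}(x,s)$ for $s\in[0,\infty)$. Do the same over odd $n$ to get $w^{\rm odd}(x,s)$.

Along the segment with label $n\ge j$, both $\operatorname{Ad}w(r_j)$ and $\operatorname{Ad}w^*(r_j)$ move by at most $2^{-n}$, uniformly in $x$. So for each of the two paths, $\operatorname{Ad}w$ and $\operatorname{Ad}w^*$ converge in the point-norm topology as $s\to\infty$, uniformly in $x$. The limits are mutually inverse. Hence $\operatorname{Ad}w^{\rm ev}$ and $\operatorname{Ad}w^{\rm odd}$ extend to continuous maps
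$$\beta^{\rm ev},\beta^{\rm odd}:X\times[0,\infty]\to\mathcal L.$$
Since $\delta_n\to0$, we have $\phi\circ\beta^{\rm ev}_\infty=\psi\circ\beta^{\rm odd}_\infty$. Take $\beta_t=\beta^{\rm ev}_s(\beta^{\rm odd}_s)^{-1}$ with $s=t/(1-t)$. ∎

## 5. Every index occurs

**Proposition 5.1.** For a lattice system, $E_c\ne\emptyset$ for every cocycle $c\in C^2$.

*Proof.* We use a valence-bond construction. For a normalized cocycle $d$ on $\Gamma$, a *$d$-representation* is a projective representation with cocycle $d$, unitary on $\Gamma_0$ and antiunitary elsewhere. Put $A_0=\mathbb C$ and write $A_n'\cap A_m=\operatorname{End}(V_{n,m})$. The action there is implemented by a $d$-representation on $V_{n,m}$, for some $d$.

We claim that, for fixed $n$ and large $m$, the space $V_{n,m}$ contains every $d$-representation of complex dimension at most $|\Gamma|^2$.

Since $A=A_n\otimes(A_n'\cap A)$, the action on $A_n'\cap A$ is again outer. Apply Lemma 2.3 to this algebra, the trivial cocycle, and the projection $|\Gamma|^{-1}\sum_gU_g$. For an irreducible $d$-representation $Y$, take $W=\operatorname{Hom}(Y,V_{n,m})$. The range of the projection is the space of intertwiners. Its real dimension is at least $\mu\dim V_{n,m}$, and at most four times the multiplicity of $Y$. Since $\dim V_{n,m}\to\infty$, the claim follows.

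After passing to a subsequence, $A=\bigotimes_{n\ge1}\operatorname{End}(V_n)$, where each $V_n$ is a $d_n$-representation with this property. Put $c_0=c$ and $c_n=c_{n-1}\overline{d_n}$. Let $Y_n$ be the regular $c_n$-representation. Then $Y_{n-1}\otimes\overline{Y_n}$ embeds equivariantly in $V_n$.

The space $H_n=V_1\otimes\dots\otimes V_n\otimes Y_n$ is a representation of $R_n$. Tensoring with the invariant maximally entangled unit vector of $\overline{Y_n}\otimes Y_n$ gives an $R_{n-1}$-equivariant isometry
$$H_{n-1}\longrightarrow(H_{n-1}\otimes\overline{Y_n})\otimes Y_n\subset H_n.$$
The inductive limit $H$ is a representation of $R$.

Every operator $S$ on $H_{n-1}$ is the restriction of the element $(S\otimes1_{\overline{Y_n}})\oplus0\in A_n$, which has the same norm. So $A$ is strongly dense in $B(H)$, and $H$ is a sector. By Lemma 2.1 the projection $|G|^{-1}\sum_{h\in G}U_h$ is nonzero on $H$, so there is a $G$-fixed unit vector. ∎

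## 6. Proofs of Theorems B and C

**Proof of Theorem C.** The group $\mathcal L$ acts on each $E_c$, so it preserves the index. The converse in part 1 follows from (2) and Theorem 4.3 with $X$ a point.

For parts 2 and 3 take $G=\Gamma$. Then $E$ is the weak\* space of invariant pure states, and $\mathcal L$ is the group of automorphisms commuting with $\Gamma$. Apply Corollary 3.4 and Theorem 4.3. ∎

**Proof of Theorem B.** Choose one cocycle in each class. Using (2), topologize $\mathcal P$ as the disjoint union of the spaces $B_c=E_c/Z$. The finite group $Z$ acts freely and isometrically, so $B_c$ is metrizable and $E_c\to B_c$ is a principal $Z$-cover.

*Admissible families are continuous.* Work locally, with continuous $u_g(x)$ and with $u_h=1$ for $h\in G$. By (1), the cocycle $c_x$ is continuous in $x$.

The map $\partial$ from $C^1$ to the cocycles in $C^2$ is a homomorphism of compact Lie groups with finite cokernel. So its image is open, and it has local continuous sections over its image. We can therefore multiply the $u_g(x)$ locally by continuous phases so that $c_x$ is one of the chosen cocycles. Then $\phi_x(aU_g)=\omega_x(au_g(x))$ is a continuous local lift to $E_c$.

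*Continuous families are admissible.* Such a family is weak\* continuous and lifts locally to some $\phi_x\in E_c$. Fix $\phi^0=[\Omega,\Omega]\in E_c$ and unitaries $u_g^0\in A$ with $u_g^0\Omega=U_g\Omega$. By Theorem 4.3, $\phi_x=\phi^0\circ\beta_x$ with $\beta_x=(\alpha_x,v(x))$ continuous. The unitaries
$$u_g(x)=\alpha_x^{-1}\big(v_g(x)u_g^0\big)$$
are continuous in $x$ and satisfy $\beta_x(u_g(x))\Omega=\beta_x(U_g)\Omega$. Hence $g\omega_x=\omega_x(u_g(x)^*\cdot u_g(x))$.

*Part 1.* Each $E_c$ is nonempty and contractible, by Proposition 5.1 and Corollary 3.4. A principal bundle over a paracompact base with contractible total space is universal [D, Thm. 7.5]. Thus $B_c$ is a classifying space for $Z$.

*Part 3.* Fix $\omega^0\in B_c$. Local lifts to $E_c$ and Theorem 4.3 show that $B_c$ is covered by open sets $V$ carrying continuous maps $s_V:V\to\mathcal L$ with $\omega=\omega^0\cdot s_V(\omega)$. Consider
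$$\Pi:B_c\times\mathcal L\to B_c\times B_c,\qquad\Pi(\omega,\beta)=(\omega,\omega\cdot\beta).$$
The map
$$(\omega,\beta)\mapsto\big(\omega,\ \omega\cdot\beta,\ s_V(\omega)\,\beta\,s_{V'}(\omega\cdot\beta)^{-1}\big)$$
is a homeomorphism from $\Pi^{-1}(V\times V')$ onto $V\times V'\times\operatorname{Stab}(\omega^0)$. So $\Pi$ is a fibre bundle.

A fibre bundle over a paracompact Hausdorff base has the homotopy lifting property for all spaces [Sp, Cor. 2.7.14]. Split $X$ into clopen sets on which the index is constant. On each, lift the homotopy $(\omega_{x,0},\omega_{x,t})$ starting from $(\omega_{x,0},\mathrm{id})$. The second coordinate of the lift is the required family of paths.

*Part 2.* If $\beta$ joins $\omega$ to $\omega'$, the indices agree, and $\phi\mapsto\phi\circ\beta_{x,1}$ is an isomorphism of the covers.

Conversely, suppose the invariants agree. We may assume that the index is a constant $[c]$. An isomorphism of the covers defines a continuous map $X\to(E_c\times E_c)/Z$, whose compositions with the two projections to $B_c$ are $\omega$ and $\omega'$.

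These two projections pull the universal cover back to the same cover $E_c\times E_c$ of a metrizable space, so they are homotopic. Hence $\omega$ and $\omega'$ are homotopic, and part 3 joins them.

For paracompact Hausdorff $X$, universality shows that every locally constant index and every principal $Z$-cover occur. These covers are classified by $\check H^1(X;Z)$. ∎

## 7. Fermion chains

Let $A$ be the CAR algebra of §1.1. Let $G\ni\theta$ be a finite group of linear or antilinear on-site Bogoliubov automorphisms, acting in the same way at each site. Put $\Gamma=G\times\langle\sigma\rangle$.

**This is a lattice system.** The algebras of the intervals $[-n,n]$ are invariant full matrix algebras. For outerness, suppose $\operatorname{Ad}u$ acts as $g\in G$ on the left half-chain and as $g'\in G$ on the right. It commutes with $\theta$, so $\theta(u)=\pm u$. Approximate $u$ by local elements and test on distant Majorana operators. If $u$ is even, this gives $g=g'=1$. If $u$ is odd, it gives $g=g'=\theta$. But then $\theta(u)=uuu^*=u$, a contradiction.

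**The invariants.** An element $z\in Z$ is determined by $z(\sigma)=\pm1$, and both signs occur. So $Z=\mathbb Z_2$.

The group $I$ classifies extensions of $\Gamma$ by $\mathbb T$ with a given splitting $g\mapsto U_g$ over $G$. In such an extension, $\sigma$ has exactly two lifts $\pm S$ with $S^2=1$. They satisfy
$$U_gSU_g^{-1}=\chi(g)S,\qquad\chi\in\operatorname{Hom}(G,\{\pm1\}).$$
The extension is the semidirect product $(\mathbb T\times\langle S\rangle)\rtimes G$ determined by $\chi$, and every $\chi$ defines one. Theorem B gives:

**Corollary 7.1.** The space of $G$-invariant, $\sigma$-local pure states is homotopy equivalent to $\operatorname{Hom}(G,\mathbb Z_2)\times\mathbb{RP}^\infty$. Admissible families are completely classified by $\chi$ and the double cover $\{\pm S\}$.

In class DIII, $G\cong\mathbb Z_4$ is generated by time reversal $\tau$, with $\tau^2=\theta$. The sign $\chi(\tau)$ is the index $\mathcal N_{\rm DIII}$ of [MS, §A.2]. That index is therefore complete.

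**Proof of Theorem A.** Take $G=\langle\theta\rangle$. Since $S\Omega$ equals $u\Omega$ up to a phase,
$$\mathcal N_\sigma(\omega)=\langle u\Omega,U_\theta u\Omega\rangle=\langle S\Omega,U_\theta S\Omega\rangle=\chi(\theta).$$

It remains to compare the two definitions of paths. An element of $\mathcal L$ is an automorphism $\alpha$ commuting with $\theta$, together with an even unitary $v=v_\sigma=v_{\theta\sigma}$ such that
$$\alpha\sigma\alpha^{-1}\sigma^{-1}=\operatorname{Ad}v,\qquad v\sigma(v)=1.$$
The definition in §1.1 omits only the last equation.

For a family of paths as in §1.1, the automorphism $\operatorname{Ad}v\circ\sigma$ is an involution, so $z=v\sigma(v)$ is a scalar. The function $z:X\times[0,1]\to\mathbb T$ is continuous and equals $1$ at $t=0$. It therefore has a continuous square root equal to $1$ at $t=0$. Replacing $v$ by $z^{-1/2}v$ gives a family of paths in $\mathcal L$ with the same automorphisms. Theorem A now follows from Theorem B. ∎

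**A loop with nontrivial cover.** Start from the Fock vacuum $\Omega$, with $S$ the parity of the left half-chain. Rotate $\Omega$ into $a_0^*a_1^*\Omega$, which has one particle on each side of the cut. Along this path the expectation of $S$ changes from $1$ to $-1$.

Then move the two particles continuously to $-\infty$ and $+\infty$. The vectors remain in the $-1$ eigenspace of $S$, while the states converge to the vacuum. So the lifted path ends at the other lift of the vacuum. By Theorem A, this parity pump generates the fundamental group $\mathbb Z_2$, and all higher homotopy groups of $\mathcal P_D$ vanish.
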